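\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Hc}{\mathscr{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\osc}{osc}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Kellogg's theorem for all minimizers]{Kellogg's theorem for all energy minimizers and the critical exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31A05; Secondary 58E20, 35R35}
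\keywords{Dirichlet energy, Kellogg theorem, harmonic mappings, obstacle problem}

\begin{abstract}
We prove that every minimizer of the Dirichlet energy between multiply connected planar domains with $\Cl^{1,\alpha}$ boundaries, injective or not, is $\Cl^{1,\alpha}$ up to the boundary. For $\Cl^{2,\alpha}$ boundaries it is $\Cl^{1,1}$, which is optimal. The boundary correspondence is always a homeomorphism, and it is a diffeomorphism if $\alpha\ge 1/2$. Kalaj and Lamel conjectured that the minimizer between doubly connected domains with $\Mod D\le\Mod\Omega$ is a diffeomorphism of the closures. We show that this is true exactly when $\alpha\ge1/2$. For $\alpha<1/2$ the inverse is H\"older continuous with the sharp exponent $\alpha$, and the Jacobian can vanish on a boundary set of positive length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

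Let $D$ and $\Omega$ be bounded domains in $\C$, each bounded by $\ell$ disjoint Jordan curves, where $2\le\ell<\infty$. The \emph{Dirichlet energy} of a mapping $f\in W^{1,2}(D,\C)$ is
\[
\E[f]=\int_D\|Df\|^2=2\int_D\left(|f_z|^2+|f_{\bar z}|^2\right),
\]
and its Jacobian is $J_f=|f_z|^2-|f_{\bar z}|^2$. Let $\Hc$ be the class of orientation preserving diffeomorphisms of $D$ onto $\Omega$ with finite energy. No boundary values are prescribed. We call $f$ a \emph{minimizer} if it is a weak $W^{1,2}$ limit of a sequence in $\Hc$ and $\E[f]\le\inf_{\Hc}\E$. The weak limit of a minimizing sequence is a minimizer, so minimizers exist. For Lipschitz domains they are the energy-minimal maps of Iwaniec and Onninen \cite{IO}. A minimizer that belongs to $\Hc$ is called \emph{diffeomorphic}. If $\ell=2$ and $\Mod D\le\Mod\Omega$, where $\Mod\{r<|z|<R\}=\log(R/r)$ is the conformal modulus, then a diffeomorphic minimizer exists and is unique up to a conformal automorphism of $D$. This is a theorem of Iwaniec, Koh, Kovalev and Onninen \cite{IKKO}. In general a minimizer may squeeze a part of $D$ into $\partial\Omega$, and then it is neither injective nor harmonic.

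When $D$ and $\Omega$ are conformally equivalent the minimizers are conformal. A curve is of class $\Cl^{n,\alpha}$ if its arc-length parameterization is. By the theorem of Kellogg and Warschawski (see \cite{Po}), a conformal mapping between domains with $\Cl^{n,\alpha}$ boundaries, $n\ge1$, $0<\alpha<1$, is a $\Cl^{n,\alpha}$ diffeomorphism of the closures. This contains two assertions, smoothness and nondegeneracy, and we study both for arbitrary minimizers.

Kalaj and Lamel \cite{KL} considered diffeomorphic minimizers between doubly connected domains with $\Cl^{1,\alpha}$ boundaries. They proved $\Cl^{1,\alpha'}$ regularity up to the boundary, where $\alpha'=\alpha$ if $\Mod D\ge\Mod\Omega$ and $\alpha'=\alpha/(2+\alpha)$ otherwise. They conjectured that for $\Mod D\le\Mod\Omega$ the extension is $\Cl^{1,\alpha}$ and is diffeomorphic on the boundary as well. Kalaj \cite{K1} settled the first half of the conjecture. He obtained $\Cl^{n,\alpha}$ regularity of diffeomorphic minimizers between doubly connected domains, also for non-Euclidean metrics, which we do not consider. To our knowledge the second half has remained open.

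For minimizers that are not injective, the known regularity is Lipschitz continuity. It was proved in the interior by Cristina, Iwaniec, Kovalev and Onninen \cite{CIKO} (see also \cite{IKO}), and up to the boundary by Kalaj \cite{K2} for doubly connected $\Cl^{1,\alpha}$ domains. For polygonal targets a minimizer need not be $\Cl^1$ \cite{CIKO}.

Our first result removes the assumptions of injectivity and double connectivity. Throughout the theorems, $0<\alpha<1$.

\begin{theorem}\label{regular}
Let $f$ be any minimizer between $D$ and $\Omega$.
\begin{enumerate}[(a)]
\item If the boundaries are $\Cl^{1,\alpha}$, then $f\in\Cl^{1,\alpha}(\overline D)$ and $f_z\ne0$ on $\overline D$.
\item If the boundaries are $\Cl^{2,\alpha}$, then $f\in\Cl^{1,1}(\overline D)$.
\item If the boundaries are $\Cl^{n,\alpha}$ and $f$ is diffeomorphic, then $f\in\Cl^{n,\alpha}(\overline D)$.
\end{enumerate}
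\end{theorem}

Conformal mappings show that the exponents in (a) and (c) are sharp. The conclusion of (b) is sharp even for circular annuli. Indeed, the mapping
\begin{equation}\label{squeeze}
f(z)=\begin{cases} z/|z|,& r<|z|\le1,\\ \tfrac12\left(z+1/\bar z\right),&1\le|z|<R,\end{cases}
\end{equation}
is a minimizer \cite{AIM,CIKO}, and it is not $\Cl^2$.

In the question of nondegeneracy a critical exponent appears, which has no counterpart for conformal mappings.

\begin{theorem}\label{corresp}
Let $f$ be any minimizer between domains with $\Cl^{1,\alpha}$ boundaries. Then $f\colon\partial D\to\partial\Omega$ is a homeomorphism. If $\alpha\ge1/2$, it is a $\Cl^{1,\alpha}$ diffeomorphism. If $\alpha<1/2$, its inverse is $\alpha$-H\"older continuous.
\end{theorem}

\begin{theorem}\label{annulus}
Let $D$ and $\Omega$ be doubly connected, with $\Cl^{1,\alpha}$ boundaries and $\Mod D\le\Mod\Omega$. Let $f$ be a diffeomorphic minimizer.
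\begin{enumerate}[(a)]
\item If $\alpha\ge1/2$, then $f$ is a $\Cl^{1,\alpha}$ diffeomorphism of $\overline D$ onto $\overline\Omega$.
\item If $\alpha<1/2$, then $f$ is a homeomorphism of $\overline D$ onto $\overline\Omega$ and $f^{-1}\in\Cl^{0,\alpha}(\overline\Omega)$.
\end{enumerate}
\end{theorem}

Both the threshold $1/2$ and the H\"older exponent of the inverse are best possible.

\begin{theorem}\label{counter}
Let $D=\{1<|z|<R\}$, $0<\alpha<1/2$ and $\eta>0$. Each of the following occurs for some doubly connected domain $\Omega$ with $\Mod D<\Mod\Omega$ and a diffeomorphic minimizer $f\colon D\to\Omega$.
\begin{enumerate}[(a)]
\item The boundary $\partial\Omega$ is $\Cl^{1,\alpha}$, and $f^{-1}|_{\partial\Omega}$ is not $\beta$-H\"older continuous for any $\beta>\alpha$.
\item The boundary $\partial\Omega$ is $\Cl^{1,\beta}$ for every $\beta<1/2$, and $J_f=0$ on the unit circle outside a set of length less than $\eta$.
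\end{enumerate}
\end{theorem}

In Section~\ref{strategy} we explain the method and show that a minimizer has least energy in a much larger class of mappings. Section~\ref{holder} gives a first H\"older estimate of the gradient. The four theorems are proved in Sections~\ref{proofreg}--\ref{proofcounter}. The last section refines the threshold by a logarithmic factor. We first state the earlier results on which the proofs rest.

\subsection{Limits of homeomorphisms}

\begin{proposition}[{\cite[Section~2]{IO}}]\label{equi}
Let $D$ and $\Omega$ be Lipschitz domains of connectivity $\ell\ge2$. Every weak $W^{1,2}$ limit $f$ of homeomorphisms of $D$ onto $\Omega$ extends to a continuous mapping of $\overline D$ onto $\overline\Omega$, under which preimages of connected sets are connected. Moreover
\[
|f(z)-f(z')|^2\le\frac{C(D,\Omega)\,\E[f]}{\log\left(e+\operatorname{diam}D/|z-z'|\right)}.
\]
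\end{proposition}

Thus a minimizer $f$ is a uniform limit of members of $\Hc$. It maps the positively oriented boundary curves $\gamma_1,\dots,\gamma_\ell$ of $D$ with degree one onto the positively oriented boundary curves of $\Omega$, taken in some order. Also $J_f\ge0$ almost everywhere, by the weak continuity of Jacobians.

\subsection{Harmonic diffeomorphisms of closed surfaces}

\begin{proposition}\label{closed}
Let $X$ and $Y$ be closed oriented surfaces of genus at least one, with smooth Riemannian metrics.
\begin{enumerate}[(a)]
\item \textup{(Jost and Schoen \cite{JS})} Every diffeomorphism $X\to Y$ is homotopic to a harmonic diffeomorphism.
\item \textup{(Coron and H\'elein \cite{CH})} A harmonic diffeomorphism $X\to Y$ has least energy among all smooth maps homotopic to it. If the genus is at least two, it is the only map of least energy in its homotopy class.
\end{enumerate}
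\end{proposition}

It is essential for us that there is no assumption on the curvature.

\section{A corollary and the strategy of the proof}\label{strategy}

Theorems~\ref{regular}, \ref{annulus} and \ref{counter} give the following answer to the question raised in \cite{KL}.

\begin{corollary}
The conjecture of Kalaj and Lamel is true for $\alpha\ge1/2$ and false for every $\alpha<1/2$. For doubly connected domains with $\Cl^{n,\alpha}$ boundaries, $n\ge2$, and $\Mod D\le\Mod\Omega$, the diffeomorphic minimizer is a $\Cl^{n,\alpha}$ diffeomorphism of the closures.
\end{corollary}

The earlier regularity results rest on the Hopf differential, that is, on variations of the independent variable. We show that a minimizer also admits variations of the dependent variable, including those that destroy injectivity. To do so we pass to the doubles of the two domains and use Proposition~\ref{closed}. Reflection in the boundary was already used in \cite{K2} to obtain the Lipschitz estimate.

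After this step $f$ solves a vectorial obstacle problem with the sliding condition $f(\partial D)\subset\partial\Omega$. In the interior, solutions of such problems are known as constraint maps; for their regularity see \cite{Du,FKS,Liu}. The interior part of Theorem~\ref{regular}(b) is then a result of a known kind, but we prove it together with the boundary estimate. Nondegeneracy is reduced to a nonlinear boundary point lemma for the holomorphic function $\log f_z$. The exponent $1/2$ comes from that lemma.

The letters $C$ and $c$ denote positive constants that may change from line to line. We write $B(z,r)$ for a disk, $B_r=B(0,r)$ and $B_r^+=B_r\cap\{y>0\}$.

\subsection{Minimizers and maps between the doubles}

Until the end of Section~\ref{proofdeg}, $f$ is a minimizer and both boundaries are at least $\Cl^{1,\alpha}$. The energy is invariant under conformal changes of the variable in $D$. By the theorems of Koebe and Kellogg we may therefore assume that $D$ is bounded by circles. Let $\Psi\colon\Omega_0\to\Omega$ be a conformal mapping of another domain bounded by circles.

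Let $X$ and $Y$ be the Schottky doubles of $D$ and $\Omega_0$. They are closed Riemann surfaces of genus $\ell-1$, and we write $\iota$ for the reflection of either of them. A \emph{boundary chart} is a conformal coordinate $z=x+iy$ in which $\iota$ is complex conjugation and the domain is $\{y>0\}$. The metric $|\Psi'|^2|dw|^2$ extends by reflection to a symmetric conformal metric $\rho(w)|dw|^2$ on $Y$, with $\rho$ positive and of class $\Cl^{0,\alpha}$ in every chart. For a map $G\colon X\to Y$ put
\[
\E_\rho[G]=\int_X\rho(G)\|DG\|^2.
\]
Let $g\colon\overline D\to\overline\Omega$ be a continuous $W^{1,2}$ mapping with $g(\partial D)\subset\partial\Omega$. Then $\Psi^{-1}\circ g$ extends by reflection to a continuous $W^{1,2}$ map $X\to Y$, the \emph{double} of $g$, whose energy is $2\E[g]$. We denote the double of $f$ by $F$.

\begin{proposition}\label{free}
We have $\E_\rho[F]\le\E_\rho[G]$ for every continuous $W^{1,2}$ map $G\colon X\to Y$ homotopic to $F$.
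\end{proposition}

\begin{proof}
The double of a member of $\Hc$ has degree one, and so $F$ has degree one. A map of degree one between closed oriented surfaces of the same positive genus induces an isomorphism of the fundamental groups. By the Dehn--Nielsen theorem, $F$ is homotopic to a diffeomorphism.

Given $0<\varepsilon<1$, choose a smooth symmetric conformal metric $\rho_\varepsilon$ with $(1-\varepsilon)\rho\le\rho_\varepsilon\le(1+\varepsilon)\rho$. Let $h$ be a $\rho_\varepsilon$-harmonic diffeomorphism homotopic to $F$. We claim that $h$ can be chosen so that
\begin{equation}\label{symm}
\iota\circ h=h\circ\iota,\qquad h(D)=\Omega_0.
\end{equation}
The map $\tilde h=\iota\circ h\circ\iota$ is also homotopic to $F$, and it has the same energy as $h$.

Let $\ell\ge3$. Then $\tilde h=h$ by Proposition~\ref{closed}(b). Hence $h$ maps $\partial D$ onto $\partial\Omega_0$, and $h(D)$ is $\Omega_0$ or its mirror image. Let $\Gamma_j=F(\gamma_j)$, oriented as the boundary of $\Omega_0$. In homology $h_*[\gamma_j]=[\Gamma_j]$. If $h(D)$ were the mirror image, we would have $h_*[\gamma_1]=-[\Gamma_j]$ for some $j$. This is impossible, because all relations between the classes $[\Gamma_j]$ are multiples of $[\Gamma_1]+\dots+[\Gamma_\ell]=0$.

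Let $\ell=2$. We may write $X=\C/(2m\Z+2\pi i\Z)$, $\iota(z)=-\bar z$ and $D=\{0<x<m\}$. We use the decomposition of the metric from \cite{CH}. The Hopf differential of $h$ is holomorphic, so it is $\varphi_0\,dz^2$ with $\varphi_0$ constant. Therefore the pull-back of the metric by $h$ is $\lambda|dz|^2+d\xi^2$, where $\xi=2\re(\sqrt{\varphi_0}\,z)$ and $\lambda>0$. The diffeomorphism $k=h^{-1}\circ\tilde h$ is homotopic to the identity, so $\xi\circ k-\xi$ is a periodic function. It follows that
\[
\E_{\rho_\varepsilon}[\tilde h]=\int_X\lambda(k)\|Dk\|^2+\int_X|\nabla(\xi\circ k)|^2\ge2\int_X\lambda+\int_X|\nabla\xi|^2=\E_{\rho_\varepsilon}[h].
\]
Since equality holds, $k$ is conformal, and hence a translation. Thus $h^{-1}\circ\iota\circ h$ has the form $z\mapsto-\bar z+z_1$. This map has fixed points, so $z_1$ may be taken real. Then both $h(z+z_1/2)$ and $h(z+z_1/2+m)$ commute with $\iota$, and one of them maps $D$ onto $\Omega_0$. This proves the claim.

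By \eqref{symm}, $h$ is the double of $\Psi\circ h|_D\in\Hc$. The map $G$ is a uniform and strong $W^{1,2}$ limit of smooth maps, so Proposition~\ref{closed}(b) applies to it. We obtain
\[
\E_\rho[F]=2\E[f]\le\E_\rho[h]\le\frac{\E_{\rho_\varepsilon}[h]}{1-\varepsilon}\le\frac{\E_{\rho_\varepsilon}[G]}{1-\varepsilon}\le\frac{1+\varepsilon}{1-\varepsilon}\,\E_\rho[G].
\]
It remains to let $\varepsilon\to0$.
\end{proof}

Since $h$ and $F$ agree on homology, $h(\gamma_j)=\Gamma_j$. So our theorems remain valid if $\Hc$ is restricted by prescribing which boundary curve goes to which.

Variations of the independent variable on $X$ show, as usual, that the Hopf differential
\begin{equation}\label{hopf}
\varphi\,dz^2=\rho(F)F_z\overline{F_{\bar z}}\,dz^2
\end{equation}
is holomorphic on $X$. In $D$ it equals $f_z\overline{f_{\bar z}}\,dz^2$. Variations of $f$ supported in $f^{-1}(\Omega)$ show that $f$ is harmonic there.

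\section{H\"older property of the gradient}\label{holder}

The first estimate follows the method of frozen coefficients of Giaquinta and Giusti \cite{GG}. We need it in the following homogeneous form, whose proof is recalled in the appendix.

\begin{lemma}\label{campanato}
Let $G\in W^{1,2}(B_2,\C)$. For a disk $B\subset B_2$ let $H_B$ be the harmonic function in $B$ with the boundary values of $G$. Suppose that for all such disks of radius $r$
\begin{equation}\label{almost}
\int_B\|D(G-H_B)\|^2\le\varepsilon(r)\int_B\|DG\|^2,
\end{equation}
where $\varepsilon(r)\to0$ as $r\to0$. Then $G$ is locally H\"older continuous with every exponent less than one. If $\varepsilon(r)\le\Lambda r^{2\gamma}$ and $0<\beta<\gamma<1$, then
\[
\|DG\|_{\Cl^{0,\beta}(B_{3/2})}\le C(\Lambda,\beta,\gamma)\|DG\|_{L^2(B_2)}.
\]
\end{lemma}

\begin{proposition}\label{first}
The map $F$ is of class $\Cl^{1,\beta}$ on $X$ for some $\beta>0$. In local coordinates it satisfies \eqref{almost} on small disks with $\varepsilon(r)=Cr^\alpha$.
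\end{proposition}

\begin{proof}
A small coordinate disk $B$ is mapped by $F$ into a coordinate disk of $Y$. The harmonic replacement $H_B$ takes values in the convex hull of $F(\partial B)$, so replacing $F$ by $H_B$ in $B$ does not change the homotopy class. On that convex hull and on $F(B)$, the function $\rho$ differs from a positive constant by at most $C(\osc_BF)^\alpha$. Proposition~\ref{free} gives
\[
\int_B\|D(F-H_B)\|^2=\int_B\|DF\|^2-\int_B\|DH_B\|^2\le C\Big(\osc_BF\Big)^\alpha\int_B\|DF\|^2.
\]
As $F$ is uniformly continuous, the first part of Lemma~\ref{campanato} shows that $F$ is H\"older continuous. The second part then gives $F\in\Cl^{1,\beta}$, and consequently $\osc_BF\le Cr$.
\end{proof}

In boundary charts $F(\bar z)=\overline{F(z)}$. Since $F$ is $\Cl^1$, on the real axis $F_x$ is real and $F_y$ is purely imaginary. Let $\tau$ denote the positively oriented unit tangent of $\partial\Omega$. We conclude that $f\in\Cl^{1,\beta}(\overline D)$ and that, in a boundary chart of $D$,
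\begin{equation}\label{bc}
f_x=a\,\tau(f),\qquad f_y=ib\,\tau(f)\qquad\text{for }y=0,
\end{equation}
with real continuous functions $a$ and $b$. At such points
\begin{equation}\label{bc2}
f_z=\frac{a+b}2\,\tau(f),\quad f_{\bar z}=\frac{a-b}2\,\tau(f),\quad J_f=ab,\quad\varphi=\frac{a^2-b^2}4.
\end{equation}

The next proof counts zeros as in the work of Schoen and Yau \cite{SY}. Because $\rho$ is only H\"older continuous, the sign of the local index has to be found by a blow-up.

\begin{proposition}\label{nozero}
We have $f_z\ne0$ on $\overline D$. Moreover $a\ge0$, $b\ge0$ and $a+b>0$.
\end{proposition}

\begin{proof}
We know that $|F_z|\ge|F_{\bar z}|$ on $X$. If $\varphi\equiv0$, then $F$ is holomorphic of degree one, and $F_z\ne0$. Otherwise \eqref{hopf} gives $|F_z|^2\ge c|\varphi|$, so the zeros of $F_z$ are isolated.

Suppose that $F_z(0)=0$ in some chart, and let $\nu$ be the order of $\varphi$ at $0$. Then $e(r)=\int_{B_r}\|DF\|^2\ge cr^{\nu+2}$. Hence there are $r_k\to0$ with $e(2r_k)\le2^{\nu+3}e(r_k)$. The maps
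\[
F_k(z)=\frac{F(r_kz)-F(0)}{\sqrt{e(r_k)}}
\]
have energy one in $B_1$ and bounded energy in $B_2$. They satisfy \eqref{almost} with $\varepsilon(r)=Cr_k^\alpha r^\alpha$. By Lemma~\ref{campanato}, a subsequence converges in $\Cl^1(\overline{B_1})$ to a nonconstant harmonic map $H$, with $H_z(0)=0$ and $|H_z|\ge|H_{\bar z}|$. Thus $H_z$ is holomorphic, not identically zero, and has a positive winding number along a small circle about $0$. The same is true of $(F_k)_z$ for large $k$. So every zero of $F_z$ has positive index.

Now $F_z$ is a continuous section of the line bundle $T^*X\otimes F^*TY$, whose degree is $-\chi(X)+\chi(Y)\deg F=0$. The indices of its zeros add up to this degree, so there are no zeros.

By \eqref{bc2}, $a+b$ has constant sign on each boundary circle. Since $ab\ge0$, neither $a$ nor $b$ has the opposite sign. The sign is positive because the boundary map has degree one.
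\end{proof}

\section{Proof of Theorem~\ref{regular}}\label{proofreg}

\subsection{The Laplacian of a minimizer}

Let $K=D\cap f^{-1}(\partial\Omega)$ be the contact set. Let $z_0\in K$, and let $e$ be a vector with $\langle e,i\tau(f(z_0))\rangle>0$. If $\psi\ge0$ is a test function supported near $z_0$, then $f+t\psi e$ takes values in $\overline\Omega$ for small $t>0$. Proposition~\ref{free}, applied to the double of this mapping, shows that
\begin{equation}\label{super}
\langle e,f\rangle\text{ is superharmonic near }z_0.
\end{equation}

\begin{lemma}\label{measure}
Let $\partial\Omega\in\Cl^{1,\alpha}$, where the value $\alpha=1$ is allowed. Then $\Delta f$ is a finite measure in $D$, supported in $K$, and
\begin{equation}\label{growth}
|\Delta f|\big(D\cap B(z,r)\big)\le Cr^{1+\alpha}\qquad(z\in\C,\ r>0).
\end{equation}
\end{lemma}

\begin{proof}
Put $d(z)=\dist(z,\partial D)$. For $z_0\in K$ write $f=f(z_0)+\tau(f(z_0))(u+iv)$. In a neighborhood of $f(z_0)$ of fixed size, $\overline\Omega$ is given by $v\ge\phi(u)$, where $|\phi'|\le1$ and $|\phi(u)|\le C|u|^{1+\alpha}$. Since $f$ is Lipschitz, it maps $D\cap B(z_0,r_0)$ well inside this neighborhood, with $r_0>0$ independent of $z_0$. The argument for \eqref{super} shows that $v+u$ and $v-u$ are superharmonic in $D\cap B(z_0,r_0)$. Hence $\Delta f$ is a measure there, and $|\Delta f|\le2\mu$ with $\mu=-\Delta v\ge0$.

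Let $r<\min\{r_0,d(z_0)\}$. We have $v(z_0)=0$ and $v\ge\phi(u)\ge-Cr^{1+\alpha}$ on $\partial B(z_0,r)$. By Jensen's formula,
\[
\mu\big(B(z_0,r/2)\big)\log2\le\int_{B(z_0,r)}\log\frac r{|z-z_0|}\,d\mu=-\int_0^{2\pi}v(z_0+re^{it})\,dt\le Cr^{1+\alpha}.
\]
This proves \eqref{growth} for $z\in D$ and $8r\le\min\{r_0,d(z)\}$. Indeed, such a disk either misses $K$ or lies in $B(z_0,2r)$ for some $z_0\in K$ with $d(z_0)>4r$.

If $r$ is small and the disk is not of this kind, then $d<9r$ on $D\cap B(z,r)$. The part on which $2^{-k-1}\le d/(9r)<2^{-k}$ is covered by $C2^k$ disks of the previous kind, of radius $c2^{-k}r$. Since
\[
\sum_{k\ge0}2^k(2^{-k}r)^{1+\alpha}\le Cr^{1+\alpha},
\]
we get \eqref{growth} for all small $r$, and hence for all $r$.
\end{proof}

\subsection{Smoothness of class $\Cl^{1,\alpha}$ and $\Cl^{n,\alpha}$}

We use a classical fact about the Riemann--Hilbert problem; see the appendix.

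\begin{lemma}\label{RH}
Let $G$ be holomorphic in $B_1^+$ and continuous up to $(-1,1)$. Let $\theta\in\Cl^{k,\alpha}(-1,1)$ be real, with $k\ge0$ and $0<\alpha<1$. If $\im(e^{-i\theta}G)\in\Cl^{k,\alpha}(-1,1)$, then $G\in\Cl^{k,\alpha}(\overline{B_{1/2}^+})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{regular}(a) and (c)]
Consider the Cauchy transform
\[
P(z)=\frac1{4\pi}\int_D\frac{d(\Delta f)(\zeta)}{z-\zeta}.
\]
Let $\delta=|z-z'|$. By \eqref{growth}, the disk $B(z,2\delta)$ contributes at most $C\delta^\alpha$ to $P(z)$ and to $P(z')$. Its complement contributes at most
\[
C\delta\int_{|\zeta-z|\ge2\delta}\frac{d|\Delta f|(\zeta)}{|\zeta-z|^2}\le C\delta^\alpha
\]
to $P(z)-P(z')$. Thus $P\in\Cl^{0,\alpha}(\C)$. Also $f_z-P$ is holomorphic in $D$ and continuous on $\overline D$.

The estimate \eqref{growth} is preserved by passing to a boundary chart, so we have the same decomposition there. Write $\tau(f)=e^{i\theta}$ on the real axis. Then $\theta\in\Cl^{0,\alpha}$ because $f$ is Lipschitz. By \eqref{bc2},
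\[
\im\big(e^{-i\theta}(f_z-P)\big)=-\im(e^{-i\theta}P)\in\Cl^{0,\alpha}.
\]
Lemma~\ref{RH} gives $f_z\in\Cl^{0,\alpha}(\overline D)$. The same argument, with $\bar f$ and $-\theta$ in place of $f$ and $\theta$, applies to $\overline{f_{\bar z}}$. Together with Proposition~\ref{nozero}, this proves (a).

If $f$ is diffeomorphic, then $K$ is empty and $P=0$. Suppose that $f\in\Cl^{k,\alpha}(\overline D)$ with $1\le k<n$. Then $\theta\in\Cl^{k,\alpha}$, and Lemma~\ref{RH} gives $f_z,\overline{f_{\bar z}}\in\Cl^{k,\alpha}(\overline D)$. So (c) follows by induction.
\end{proof}

\subsection{Lipschitz continuity of the gradient}

\begin{proof}[Proof of Theorem~\ref{regular}(b)]
Lemma~\ref{measure} with exponent one gives $\Delta f\in L^\infty(D)$. Hence $f\in W^{2,s}_{\rm loc}(D)$ for all finite $s$. At a Lebesgue point $z_0\in K$ of $\Delta f$, \eqref{super} gives $\langle e,\Delta f(z_0)\rangle\le0$ for all $e$ in an open half-plane. Therefore $\Delta f(z_0)$ is a real multiple of $i\tau(f(z_0))$.

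It suffices to work near a point of $\overline D$ that is mapped to $\partial\Omega$. If that point lies on $\partial D$, we use a boundary chart. Let $\omega$ be $\Psi^{-1}$ followed by a boundary chart of $Y$. It is a local $\Cl^{2,\alpha}$ diffeomorphism up to $\partial\Omega$, so it is enough to show that $\omega\circ f=U+iV$ is $\Cl^{1,1}$. Almost everywhere
\[
\Delta(U+iV)=\omega'(f)\Delta f+Q,\qquad Q=4\omega''(f)f_zf_{\bar z}\in\Cl^{0,\alpha}.
\]
The first term on the right is purely imaginary and vanishes off $K$. Thus $\Delta U=\re Q$. By \eqref{bc}, $U_y=0$ on $\partial D$. Even reflection and the Schauder estimates \cite{GT} give $U\in\Cl^{2,\alpha}$.

The function $V$ is nonnegative, vanishes on $K\cup\partial D$, and satisfies $\Delta V=\im Q$ off $K$. Its Laplacian is bounded. We claim that, locally uniformly,
\begin{equation}\label{quadratic}
V(z)\le C|z-z_1|^2\qquad(z_1=x_1+iy_1\in K).
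\end{equation}
Put $r=|z-z_1|$. Suppose first that $B(z_1,2r)\subset D$. In this disk write $V=V_1+V_2$, where $V_1$ has zero boundary values and $V_2\ge0$ is harmonic. Then $|V_1|\le Cr^2$, and so $V_2(z_1)\le Cr^2$. Harnack's inequality gives \eqref{quadratic}.

Otherwise we are in a boundary chart and $y_1<2r$. Make the same decomposition in the half-disk $x_1+B_{6r}^+$. Comparison with a multiple of $y(6r-y)$ gives $|V_1|\le Cry$, and so $V_2(z_1)\le Cry_1$. The function $V_2$ vanishes on the diameter. Hence the values of $V_2/y$ at any two points of $x_1+B_{3r}^+$ are comparable. It follows that $V(z)\le Cry\le Cr^2$, which proves \eqref{quadratic}.

Now let $z\in D\setminus K$, and let $r$ be the smaller of $\dist(z,K)$ and a fixed small radius. In $D\cap B(z,r)$ we have $\Delta V=\im Q$ and $0\le V\le Cr^2$, and $V=0$ on $\partial D$. The interior and boundary Schauder estimates give
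\[
|D^2V(z)|\le C\Big(r^{-2}\sup_{D\cap B(z,r)}V+\|Q\|_{\Cl^{0,\alpha}}\Big)\le C.
\]
Since $D^2V=0$ almost everywhere on $K$, we conclude that $V\in\Cl^{1,1}$.
\end{proof}

\section{Proof of Theorems~\ref{corresp} and \ref{annulus}}\label{proofdeg}

We call $z_0\in\partial D$ \emph{degenerate} if the tangential derivative of $f$ vanishes there, that is, if $a(z_0)=0$.

\subsection{The minimizer near a degenerate point}

\begin{lemma}\label{normal}
Let $z_0$ be degenerate. After a rotation of $\Omega$, there is a boundary chart centered at $z_0$ in which
\begin{equation}\label{form}
f_x=2e^{iq}\sinh p,\qquad f_y=2ie^{iq}\cosh p\qquad\text{on }\overline{B_\delta^+}.
\end{equation}
Here $W=p+iq$ is holomorphic in $B_\delta^+$ and continuous on the closure, $W(0)=0$, $|W|\le1/4$, and $p>0$ in $B_\delta^+$. For every interval $I\subset[-\delta,\delta]$,
\begin{equation}\label{key}
\osc_Iq\le C\Big(\int_Ip\,dx\Big)^\alpha.
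\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{nozero}, $b(z_0)>0$. Hence $f$ maps the points of $D$ near $z_0$ into $\Omega$, and it is harmonic there. By \eqref{bc2}, $\varphi$ is negative on the real axis near $z_0$. So $\int\sqrt{-\varphi}\,dz$ is a boundary chart, and in this chart $f_z\overline{f_{\bar z}}=-1$. Write $f_z=e^{W}$. Then $f_{\bar z}=-e^{-p+iq}$, which gives \eqref{form}. Since $a(0)=0$, we have $p(0)=0$, and a rotation makes $q(0)=0$.

From $J_f\ge0$ we get $p\ge0$. The open set $f^{-1}(\Omega)$ is connected by Proposition~\ref{equi}, and $f$ maps it onto $\Omega$. So the real analytic function $J_f$ cannot vanish on an open subset of it. Hence $p\not\equiv0$, and $p>0$ in $B_\delta^+$.

On the real axis $e^{iq}=\tau(f)$, by \eqref{bc} and \eqref{form}. The arc $f(I)$ has length at most $2\int_I\sinh p\le C\int_Ip$. Now \eqref{key} expresses the H\"older continuity of $\tau$.
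\end{proof}

The following boundary point lemma is the main step. It uses no lower bound on $p$ other than positivity.

\begin{lemma}\label{point}
If $\alpha\ge1/2$, there is no function $W$ with the properties listed in Lemma~\ref{normal}.
\end{lemma}

\begin{proof}
Suppose that there is one. For $0<r<\delta$ put
\[
\sigma(r)=\int_{-r}^rp(x)\,dx,\qquad N(r)=\frac{\sigma(r)}{r^2},\qquad M(r)=\frac1r\int_0^\pi p(re^{it})\sin t\,dt.
\]
By \eqref{key}, $|q(\pm r)|\le C\sqrt{\sigma(r)}$. Apply Cauchy's theorem to $W/z$ in a half-annulus, take imaginary parts, and let the inner radius tend to zero. Since $W(0)=0$, we get
\[
\int_0^\pi p(re^{it})\,dt=-\int_{-r}^r\frac{q(x)}x\,dx.
\]
Therefore
\begin{equation}\label{upper}
M(r)\le\frac Cr\int_0^r\sqrt{N(x)}\,dx.
\end{equation}
As $\sigma(x)\le x$, this implies $M(r)\le Cr^{-1/2}$.

Next we derive a form of Carleman's formula. Cauchy's theorem for $W$ in $B_r^+$, and for $W/z^2$ in a half-annulus, gives
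\[
\frac1r\int_0^\pi(p\sin t+q\cos t)\,dt=\frac{\sigma(r)}{r^2},\qquad
\frac d{dr}\Big[\frac1r\int_0^\pi(p\sin t-q\cos t)\,dt\Big]=-\frac{\sigma'(r)}{r^2},
\]
where $p$ and $q$ are evaluated at $re^{it}$. Differentiating the first identity and adding the second, we obtain
\begin{equation}\label{carleman}
rM'(r)=-N(r).
\end{equation}

Let $A(r)=r^{-1}\int_0^rM(x)\,dx$, which is finite and positive. Integration by parts in \eqref{carleman} gives
\[
\frac1r\int_0^rN(x)\,dx=A(r)-M(r)=-rA'(r).
\]
On the other hand, \eqref{upper}, Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
A(r)\le\frac Cr\int_0^r\sqrt{N(x)}\,\log\frac rx\,dx\le C\Big(\frac1r\int_0^rN(x)\,dx\Big)^{1/2}.
\end{equation}
Hence $A^2\le-CrA'$, that is, $(1/A)'\ge c/r$. It follows that
\[
\frac1{A(\delta/2)}\ge\frac1{A(\delta/2)}-\frac1{A(r)}\ge c\log\frac\delta{2r}
\]
for all small $r$, which is impossible.
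\end{proof}

Below the critical exponent we have the following substitute.

\begin{lemma}\label{below}
Let $\alpha<1/2$. In the situation of Lemma~\ref{normal},
\begin{equation}\label{mass}
\int_Ip(x+iy)\,dx\ge c|I|^{1/\alpha}
\end{equation}
for all intervals $I\subset[-\delta/8,\delta/8]$ and $0\le y\le\delta/8$. Consequently
\[
|f(z)-f(z')|\ge c|z-z'|^{1/\alpha}\qquad(z,z'\in\overline{B_{\delta/8}^+}).
\]
\end{lemma}

\begin{proof}
As $p$ is positive and harmonic, $p\ge cy$ in $B_{\delta/2}^+$. Let $I=[x_0-r,x_0+r]$ and $S=\int_Ip(x)\,dx$. The function
\[
k(z)=\frac1{i(z+i/2)(1-iz/2)}
\]
has its poles in the lower half-plane, and $k(z)\,dz=|z+i/2|^{-2}dt$ for $z=e^{it}$. Apply Cauchy's theorem in $B_1^+$ to $\big(W(x_0+rz)-iq(x_0)\big)k(z)$ and take real parts. Using \eqref{key}, we get
\[
cr\le\int_0^\pi p(x_0+re^{it})\,dt\le\frac Cr\int_I|W-iq(x_0)|\,dx\le C\Big(\frac Sr+S^\alpha\Big).
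\]
Thus $S\ge c\min\{r^2,r^{1/\alpha}\}\ge cr^{1/\alpha}$, which is \eqref{mass} for $y=0$.

If $y\ge|I|$, then \eqref{mass} follows from $p\ge cy$. If $0<y<|I|$, the Poisson formula for $B_\delta^+$ gives
\[
p(x+iy)\ge c\int_I\frac{y\,p(s)}{(x-s)^2+y^2}\,ds\qquad(x\in I).
\]
Integrating over $x\in I$, we find that the left side of \eqref{mass} is at least $cS$.

Finally join $z=x+iy$ to $z'=x'+iy'$ by a horizontal and then a vertical segment. By \eqref{form} and $|q|\le1/4$,
\[
f(z')-f(z)=A_1e_1+iA_2e_2,\qquad|e_1-1|\le\tfrac14,\quad|e_2-1|\le\tfrac14,
\]
where $A_1=2\int_x^{x'}\sinh p\,dx$ and $A_2=2\int_y^{y'}\cosh p\,dy$ are taken along the two segments. So $|f(z')-f(z)|\ge c(|A_1|+|A_2|)$. Here $|A_1|\ge c|x-x'|^{1/\alpha}$ by \eqref{mass}, and $|A_2|\ge2|y-y'|$.
\end{proof}

\subsection{The boundary correspondence}

\begin{proof}[Proof of Theorem~\ref{corresp}]
Near a point that is not degenerate, $f|_{\partial D}$ is a $\Cl^{1,\alpha}$ diffeomorphism. If $\alpha\ge1/2$, there are no degenerate points, by Lemmas~\ref{normal} and \ref{point}. If $\alpha<1/2$, Lemma~\ref{below} applies at the degenerate points. In both cases $f$ is locally injective and of degree one on each boundary circle, so it is a homeomorphism there. The local estimates for the inverse become global by compactness.
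\end{proof}

\subsection{Doubly connected domains}

Let $D=\{1<|z|<e^m\}$, and write $z=e^{s+it}$. The next lemma is known (see \cite{IKKO,KL}), and we include the short argument.

\begin{lemma}\label{sign}
Let $f\colon D\to\Omega$ be a diffeomorphism with $f_z\overline{f_{\bar z}}=\mathbf c/z^2$, where $\mathbf c\in\R$. If $\mathbf c>0$, then $\Mod\Omega>m$. If $\mathbf c<0$, then $\Mod\Omega<m$.
\end{lemma}

\begin{proof}
We have $f_s\perp f_t$ and $|f_s|^2-|f_t|^2=4\mathbf c$. The function $s\circ f^{-1}$ has boundary values $0$ and $m$, and the closed form $d(t\circ f^{-1})$ has period $2\pi$. Dirichlet's principle for these two objects gives
\[
\frac{2\pi m^2}{\Mod\Omega}\le\iint\frac{|f_t|}{|f_s|}\,ds\,dt,\qquad2\pi\Mod\Omega\le\iint\frac{|f_s|}{|f_t|}\,ds\,dt.
\]
The first integral is less than $2\pi m$ if $\mathbf c>0$, and the second is less than $2\pi m$ if $\mathbf c<0$.
\end{proof}

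\begin{proof}[Proof of Theorem~\ref{annulus}]
By Theorem~\ref{corresp}, $f$ is a homeomorphism of the closures. The holomorphic function $z^2f_z\overline{f_{\bar z}}$ is real on both boundary circles, by \eqref{bc2}, so it is a real constant $\mathbf c$. By Lemma~\ref{sign}, $\mathbf c\ge0$. Hence $|f_s|\ge|f_t|$, which on the boundary means $b\ge a$. Since $J_f=ab$ there, $J_f$ vanishes only at degenerate points.

If $\alpha\ge1/2$, there are none. So $J_f>0$ on $\overline D$, and (a) follows from Theorem~\ref{regular}(a). If $\alpha<1/2$, then $f$ is bi-Lipschitz near every point of $\overline D$ where $J_f>0$, and Lemma~\ref{below} applies at the remaining points. By compactness and injectivity we get (b).
\end{proof}

The hypothesis on the moduli cannot be omitted. The mapping \eqref{squeeze} with $r=1$ is a diffeomorphic minimizer whose Jacobian vanishes on the unit circle.

\section{Proof of Theorem~\ref{counter}}\label{proofcounter}

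We reverse the representation \eqref{form} and construct the target from the function $p$. As before, $z=e^{s+it}$ and $m=\log R$.

\begin{lemma}\label{construct}
Let $p_0\ge0$ be a $\pi$-periodic Lipschitz function that vanishes identically on no interval, and let $q_0$ be its conjugate function with respect to $\{|z|>1\}$. For small $\varepsilon>0$ there are a doubly connected domain $\Omega$ with $\Mod\Omega>m$ and a diffeomorphic minimizer $f\colon D\to\Omega$, of class $\Cl^1(\overline D)$, such that the outer boundary of $\Omega$ is real analytic and
\begin{equation}\label{curve}
\frac d{dt}f(e^{it})=2ie^{i(t+\varepsilon q_0(t))}\sinh(\varepsilon p_0(t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the bounded holomorphic function in $\{|z|>1\}$ with boundary values $\varepsilon(p_0+iq_0)$. It is even, and continuous up to the unit circle. The even functions $e^W$ and $z^{-2}e^{-W}$ have single-valued primitives $g$ and $h$. Put $f=g+\bar h$. Then $f$ is harmonic, $f_z\overline{f_{\bar z}}=z^{-2}$, and $f(z)=e^{W(\infty)}z+O(1)$ at infinity. With $p=s+\re W$ and $\vartheta=t+\im W$ we have
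\begin{equation}\label{polar}
f_s=2e^{i\vartheta}\cosh p,\qquad f_t=2ie^{i\vartheta}\sinh p.
\end{equation}
This gives \eqref{curve}. Since $p>0$ for $|z|>1$, the Jacobian is positive there.

We show that $f$ is injective on the unit circle. Let $0<t_2-t_1\le\pi$ and $t_*=(t_1+t_2)/2$. Then
\[
\im\Big(e^{-it_*}\big(f(e^{it_2})-f(e^{it_1})\big)\Big)=2\int_{t_1}^{t_2}\sinh(\varepsilon p_0)\cos(t-t_*+\varepsilon q_0)\,dt.
\]
If $t_2-t_1\le\pi/2$ and $\varepsilon\|q_0\|_\infty<\pi/4$, the right side is positive. For $\pi/2\le t_2-t_1\le\pi$, the right side divided by $\varepsilon$ converges uniformly, as $\varepsilon\to0$, to $2\int_{t_1}^{t_2}p_0\cos(t-t_*)\,dt$. By compactness this limit has a positive lower bound. So for small $\varepsilon$ the image $\Gamma$ of the unit circle is a Jordan curve.

In arc length, $\Gamma$ is a $\Cl^1$ curve with tangent angle $\pi/2+t+\varepsilon q_0(t)$, and so it is positively oriented. By the argument principle for maps with positive Jacobian, a point outside $\Gamma$ has exactly one preimage in $\{|z|>1\}$, and a point inside has none. Since $f$ is open, the points of $\Gamma$ have none either. Thus $f$ is a diffeomorphism of $\{|z|>1\}$ onto the exterior of $\Gamma$. Let $\Omega=f(D)$. Its outer boundary is real analytic, and $\Mod\Omega>m$ by Lemma~\ref{sign}.

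That $f$ is a minimizer follows from \cite[Theorem~1.4]{IO}, but it can also be seen directly. By \eqref{polar}, the pull-back of the Euclidean metric is $4\,ds^2+4\sinh^2p\,(ds^2+dt^2)$. Every member of $\Hc$ is $f\circ k$ for a diffeomorphism $k$ of $D$, and $s\circ k$ changes by $\pm m$ along each radial segment. In the coordinates $s,t$ we therefore have
\begin{align*}
\E[f\circ k]&=4\iint|\nabla(s\circ k)|^2+4\iint\sinh^2(p\circ k)\,\|Dk\|^2\\
&\ge8\pi m+8\iint\sinh^2p=\E[f].\qedhere
\end{align*}
\end{proof}

By \eqref{curve}, the arc of $\Gamma$ over a parameter interval $I$ has length at least $2\varepsilon\int_Ip_0$. Hence $\partial\Omega\in\Cl^{1,\beta}$ provided that
\begin{equation}\label{test}
|I|+\osc_Iq_0\le C\Big(\int_Ip_0\,dt\Big)^\beta\qquad\text{whenever }|I|\le2\pi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{counter}]
(a) Take $p_0(t)=|\sin t|^{1/\alpha-1}$. The exponent is greater than one, because $\alpha<1/2$. So $p_0'$ is H\"older continuous and $q_0\in\Cl^1$. Also $\int_Ip_0\ge c|I|^{1/\alpha}$. Thus \eqref{test} holds with $\beta=\alpha$. By \eqref{curve}, $|f(e^{it})-f(1)|\le C|t|^{1/\alpha}$. So the inverse is not H\"older continuous with any exponent greater than $\alpha$.

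(b) We may assume that $\eta<1$. Let $E$ be the closed $\pi$-periodic set obtained by removing from $\R$ the open intervals with centers $\pi j2^{-k}$ and radii
\[
r_k=\tfrac17\,\eta\,2^{-k}k^{-2}\qquad(j\in\Z,\ k\ge1).
\]
The set $[0,2\pi]\setminus E$ has length at most $\sum_k2^{k+2}r_k<\eta$. Take $p_0(t)=\dist(t,E)$. Every interval $I$ with $|I|\le2\pi$ contains a removed interval for which $2^{-k}$ is comparable to $|I|$. Hence, for every $0<\gamma<1$,
\[
\int_Ip_0\,dt\ge r_k^2\ge c_\gamma|I|^{2+\gamma}.
\]
Since $p_0$ is Lipschitz, $q_0\in\Cl^{0,1-\gamma}$ by Privalov's theorem. So \eqref{test} holds with $\beta=(1-\gamma)/(2+\gamma)$, and therefore with every $\beta<1/2$. By \eqref{curve}, $J_f(e^{it})=0$ for all $t\in E$.
\end{proof}

In example (b), $f$ maps the set $\{e^{it}:t\in E\}$ of positive length onto a set of length zero. So the inverse boundary correspondence is not even absolutely continuous.

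\section{Concluding remark}

The same arguments locate the threshold within a logarithmic scale.

\begin{proposition}
Let $D$ be a circular annulus and $\Mod D\le\Mod\Omega$. Suppose that the unit tangent of $\partial\Omega$, as a function of arc length, has modulus of continuity $O\big(s^{1/2}\log^\kappa(1/s)\big)$. If $\kappa\le1/2$, then a diffeomorphic minimizer is a diffeomorphism of the closures. For every $\kappa>1/2$ this can fail.
\end{proposition}

\begin{proof}
Let $\kappa\le1/2$, and suppose that there is a degenerate point. The boundary is $\Cl^{1,1/3}$, so \eqref{mass} gives $\sigma(x)\ge cx^3$ in the notation of Lemma~\ref{point}. Hence $|q(\pm x)|^2\le C\sigma(x)\log(1/x)$ for small $x>0$. In \eqref{upper} and in the middle term of \eqref{CS}, the factor $\sqrt N$ is now replaced by $\sqrt{N\log(1/x)}$. The Cauchy--Schwarz inequality yields $A^2\le-Cr\log(1/r)A'$. Since $\int_0dr/(r\log(1/r))=\infty$, we reach the same contradiction. The proof of Theorem~\ref{annulus} then gives $J_f>0$ on $\overline D$.

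For $\kappa>1/2$, apply Lemma~\ref{construct} with $p_0(t)=|\sin t|\log^{-2\kappa}(e/|\sin t|)$. Then $p_0'$ is Dini continuous, so $q_0\in\Cl^1$. For short intervals, $\int_Ip_0\ge c|I|^2\log^{-2\kappa}(1/|I|)$. So the tangent has the required modulus of continuity, while $J_f(1)=0$.
\end{proof}

This suggests that, for sufficiently regular moduli of continuity $\omega$ of the tangent, the exact condition for nondegeneracy is $\int_0\omega(s)^{-2}\,ds=\infty$. We have proved this only for the moduli considered above.

\section*{Appendix: Proof of Lemmas~\ref{campanato} and \ref{RH}}

\begin{proof}[Proof of Lemma~\ref{campanato}]
For $z\in B_2$ and $B(z,r)\subset B_2$ let
\[
e(r)=\int_{B(z,r)}\|DG\|^2,\qquad e^*(r)=\min_L\int_{B(z,r)}\|DG-L\|^2,
\]
where $L$ runs over constant matrices. For a harmonic function, $e(r)/r^2$ and $e^*(r)/r^4$ are nondecreasing. Together with \eqref{almost} this gives, for $s\le r$,
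\[
e(s)\le C\big((s/r)^2+\varepsilon(r)\big)e(r),\qquad e^*(s)\le C(s/r)^4e^*(r)+C\varepsilon(r)e(r).
\]
We use the iteration lemma \cite[Chapter~III, Lemma~2.1]{Gi}. From the first inequality, $e(r)\le C_\delta r^{2-\delta}\|DG\|_{L^2(B_2)}^2$ for every $\delta>0$, locally uniformly in $z$. Morrey's theorem gives the first assertion. If $\varepsilon(r)\le\Lambda r^{2\gamma}$, take $\delta=2(\gamma-\beta)$. The second inequality then gives $e^*(r)\le Cr^{2+2\beta}\|DG\|_{L^2(B_2)}^2$, and Campanato's theorem gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{RH}]
By the Plemelj--Privalov theorem, a real $\Cl^{k,\alpha}$ function with compact support in $\R$ is the imaginary part of the boundary values of a holomorphic function in the upper half-plane that is $\Cl^{k,\alpha}$ up to $\R$. Choose such a holomorphic function $H_1$ with $\im H_1=\theta$ on $(-3/4,3/4)$. On this interval
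\[
\im(e^{-H_1}G)=e^{-\re H_1}\im(e^{-i\theta}G)\in\Cl^{k,\alpha}.
\]
Choose a second such function $H_2$ with $\im H_2=\im(e^{-H_1}G)$ on $(-2/3,2/3)$. Then $e^{-H_1}G-H_2$ is real on that interval, so it extends holomorphically across it. The assertion follows.
\end{proof}

\end{document}
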